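\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Int}{\ensuremath{{\textstyle\int}}}
\newcommand{\Der}{\ensuremath{\partial}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title{Integration in finite terms with Painlev\'e transcendents}
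\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a decision procedure for integration in finite terms for integrands that involve Painlev\'e transcendents.
It applies to the differential fields obtained from the rational functions by adjoining, in any order, algebraic functions, antiderivatives, exponentials of antiderivatives, and generic solutions of the six Painlev\'e equations.
Special parameter values are allowed.
Over these fields, we also compute the rational and hyperexponential solutions of linear differential equations and decide whether Liouvillian solutions exist.
The necessary degree bounds come from the geometry of Okamoto's spaces of initial conditions.
As an application, we obtain computable quasi-integrations on these fields and computable integro-differential fields containing them.
\end{abstract}

\section{Introduction}

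Integro-differential rings, as defined by Raab and Regensburger \cite{RR2024}, take the Leibniz rule and the fundamental theorem of calculus as their axioms.
They admit functions with singularities, and they have normal forms for operators \cite{RR2024} and for nested integrals \cite{RR2025}.
To compute with nested integrals of a concrete class of functions, however, one has to know which members of the class are derivatives.
This is part of the classical problem of \emph{integration in finite terms}: given an element $f$ of a differential field $K$, decide whether
\begin{equation}\label{eq:Liouville}
 f=\Der g+\sum_{i}c_i\frac{\Der u_i}{u_i}
\end{equation}
with $g,u_i\in K$ and constants $c_i$.
By Liouville's theorem, this holds exactly when $f$ has an integral that is elementary over $K$.

In this paper, we solve this problem for Painlev\'e transcendents.
We consider towers over the rational functions in which every step adjoins an algebraic element, an antiderivative, an exponential of an antiderivative, or a generic solution of a Painlev\'e equation.
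The steps can come in any order, and the independent variable of a Painlev\'e equation can be any nonconstant function constructed before.
Such fields contain, for example, Painlev\'e tau functions and the Tracy--Widom distribution.
Our main result, Theorem~\ref{thm:main}, provides an algorithm that takes a tower and an integrand and either computes an elementary integral or shows that there is none.
It also provides algorithms for the rational, hyperexponential, and Liouvillian solutions of linear differential equations over the tower.

For elementary integrands, the problem was solved by Risch \cite{Risch1969,Risch1970}, and algebraic extensions were treated in detail by Trager \cite{Trager1984} and Bronstein \cite{Bronstein1990}.
Singer, Saunders, and Caviness \cite{SSC1985} covered transcendental Liouvillian towers.
Singer \cite{Singer1991} solved linear differential equations over elementary fields and over algebraic extensions of transcendental Liouvillian towers.
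Raab \cite{Raab2013} extended Risch's method to towers with certain nonlinear first-order generators.
Recent work includes a complete reduction for transcendental Liouvillian towers \cite{CDGHLL2026} and reductions in Weierstrass-like extensions \cite{CKLLM2026}.
All these methods adjoin one transcendental element at a time.
Parallel integration \cite{Bronstein2007} accepts coupled generators, but it relies on heuristic degree bounds.
A Painlev\'e transcendent $y$ has to be adjoined together with $y'$, and it is known to lie outside the classical functions, see e.g.\ \cite{Nishioka1988,UW1997}.
We know of no earlier decision procedure for integrands involving such a function, even for rational functions of $x,y,y'$ with $y''=6y^2+x$.

The main difficulty is to bound the degree of an unknown solution.
To leading order at infinity, a Painlev\'e equation has a first integral, so that leading terms can cancel in arbitrarily high degree.
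We obtain a bound on the rational surface that Okamoto \cite{Okamoto1979} attached to the equation, using its description by Sakai \cite{Sakai2001} and by Saito, Takebe, and Terajima \cite{STT2002}.
This surface has a divisor $D$ at infinity, and we need to confine the class of the zero divisor $Z$ of a solution to a finite set.
A residue formula determines the intersection number $Z\cdot D$.
Approximate solutions along $D$ then leave finitely many possibilities for the restriction of $Z$ to $D$, up to linear equivalence.
Since the normal bundle of $D$ has infinite order, the Hodge index theorem leaves only finitely many classes.

In Section~\ref{sec:fields}, we define the fields under consideration and give examples.
In Section~\ref{sec:riccati}, we formulate the property that is carried through a tower by induction, which concerns first-order factors of linear differential operators.
Section~\ref{sec:liouvillian} shows that Liouvillian steps preserve it.
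There we follow the strategy of \cite{Singer1981,Singer1991}, and we include proofs because we need the statements over more general ground fields.
Section~\ref{sec:painleve} is the core of the paper and treats the Painlev\'e step.
In Section~\ref{sec:integration}, we deduce the main theorem, show that further Painlev\'e extensions never help to express an integral, and return to integro-differential fields.
The appendix explains how to compute the units of an affine algebra.
Our concern is decidability, and we make no claims about complexity.

\paragraph{Conventions}
We fix an explicitly given finitely generated extension of $\QQ$ and denote its algebraic closure by $\cC$.
Unless stated otherwise, differential fields are finitely generated field extensions of $\cC(x)$, given by generators and relations, with $\Der x=1$ and with constants $\cC$.
Over such fields, we freely use the standard algorithms of commutative algebra and algebraic geometry, including factorization and coherent cohomology.
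In particular, linear relations over $\QQ$ or $\cC$ among given elements can be computed.
We write $\ell(u):=\Der u/u$ for the logarithmic derivative.

\section{Painlev\'e--Liouville fields}
\label{sec:fields}

Our proofs use the Painlev\'e equations only through the following geometric properties.

\begin{definition}\label{def:painleve}
 Let $k$ be a differential field.
 A \emph{Painlev\'e extension} of $k$ is a differential field $K=k(S)$, given together with a surface $S$ and an effective anticanonical divisor $D=\sum_im_iD_i$ on $S$, such that the following conditions hold.
 \begin{enumerate}
  \item $S$ is obtained from $\mathbb{P}^2_k$ by successively blowing up nine $k$-rational points.
  \item The $D_i$ are projective lines over $k$ with $D_i^2=-2$ and normal crossings. Their dual graph is one of the affine Dynkin diagrams $\tilde{D}_4,\dots,\tilde{D}_8$, $\tilde{E}_6,\tilde{E}_7,\tilde{E}_8$. The $m_i$ are coprime and $D\cdot D_i=0$ for all $i$.
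  \item $H^0(S,\cO_S(D))=k$.
  \item The derivation maps $\cO_S$ into itself on $S\setminus D$, but not on all of $S$.
 \end{enumerate}
\end{definition}

\begin{example}\label{ex:painleve}
 Let $y''=F(t,y,y')$ be one of the equations $P_{\mathrm{I}},\dots,P_{\mathrm{VI}}$ with parameters in $\cC$.
 As usual, we omit the degenerate cases of $P_{\mathrm{III}}$ and $P_{\mathrm{V}}$ that are solvable by quadratures.
 There is no other restriction on the parameters.
 For a nonconstant $\xi\in k$, equip the rational function field $K=k(y,y_1)$ with
 \[
  \Der y=(\Der\xi)\,y_1 \quad\text{and}\quad \Der y_1=(\Der\xi)\,F(\xi,y,y_1).
 \]
 Then $K$ is a Painlev\'e extension, after replacing $k$ by a finite extension if the normalization of the independent variable requires it.
 Indeed, over $\cC(t)$, the pair $(S,D)$ is the explicit compactified space of initial conditions of \cite{Okamoto1979,Sakai2001}.
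 In the terminology of \cite{STT2002}, it is an Okamoto--Painlev\'e pair of non-fibered type, see also \cite[Sec.~2]{ST2004}.
 The four conditions are preserved by the base change $t\mapsto\xi$.
 \qed
\end{example}

\begin{definition}
 A differential field $K$ is a \emph{Painlev\'e--Liouville field} if it is given by a tower $\cC(x)=K_0\subseteq\dots\subseteq K_m=K$ with constants $\cC$, where each $K_j$ is
 \begin{enumerate}
  \item a finite algebraic extension of $K_{j-1}$,
  \item a \emph{primitive} extension $K_{j-1}(t)$, with $t$ transcendental and $\Der t\in K_{j-1}$,
  \item an \emph{exponential} extension $K_{j-1}(t)$, with $t$ transcendental and $\ell(t)\in K_{j-1}$, or
  \item a Painlev\'e extension of $K_{j-1}$.
 \end{enumerate}
\end{definition}

As in Risch's setting, the tower is part of the input.
A meromorphic solution $y$ of a Painlev\'e equation generates the field of Example~\ref{ex:painleve} when it is \emph{generic}, i.e.\ when $y$ and $y'$ are algebraically independent over $k$.
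Over $\cC(x)$, this excludes only the algebraic solutions and those of Riccati type.
The requirement that no new constants occur can be checked, see Remark~\ref{rem:towers}.

\begin{example}
 Let $y$ be the Hastings--McLeod solution of $y''=2y^3+xy$.
 The Tracy--Widom distribution function $F_2$ satisfies $\ell(F_2)=y'^2-xy^2-y^4$.
 So it lies in a tower consisting of a Painlev\'e extension followed by an exponential one.
 \qed
\end{example}

\begin{example}\label{ex:PI}
 For $y''=6y^2+x$, give $x,y,y'$ the weights $0,2,3$.
 Differentiation typically raises the weight of a polynomial by one.
 However, the Hamiltonian $H=\frac12y'^2-2y^3-xy$ satisfies $\Der H=-y$.
 Hence $H^N$ has weight $6N$, while its derivative has weight $6N-4$.
 So comparing leading terms does not bound the weight of an antiderivative.
 \qed
\end{example}

\section{Riccati solutions of linear differential operators}
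\label{sec:riccati}

Let $L=\sum_{j=0}^nc_j\Der^j\in K[\Der]$ be a nonzero operator of order $n$.
For $a\in K$, we write $L^a:=\sum_jc_j(\Der+a)^j$ and we call $a$ a \emph{Riccati solution} of $L$ if $L^a1=0$.
Equivalently, $\Der-a$ is a right factor of $L$, or $\exp(\Int a)$ is a solution of $Ly=0$.
For nonzero $u\in K$, we have
\begin{equation}\label{eq:twist}
 L^au=u\,L^{a+\ell(u)}1.
\end{equation}
Two elements of $K$ are \emph{similar} if their difference is $\ell(u)$ for some nonzero $u\in K$.
Over any differential field, $L$ has at most $n$ pairwise nonsimilar Riccati solutions, since these give nonisomorphic simple quotients of $K[\Der]/K[\Der]L$.

\begin{definition}
 A \emph{cover} of $L$ is a finite set of pairs $(p,V)$, where $p\in K$ and $V\subseteq K$ is a finite-dimensional $\cC$-vector space, such that every Riccati solution of $L$ equals $p+\ell(s)$ for one of the pairs and some nonzero $s\in V$.
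 \par
 For a differential subfield $k\subseteq K$, a \emph{$k$-cover} of $L$ is a finite set of pairs $(p,W)$, where $p\in K$ and $W\subseteq K$ is a finite-dimensional $k$-vector space, such that every Riccati solution equals $p+\kappa+\ell(s)$ for one of the pairs, some $\kappa\in k$, and some nonzero $s\in W$.
\end{definition}

First, we show that it is enough to find $k$-covers.

\begin{lemma}\label{lem:descent}
 Let $k\subseteq K$ be differential fields and let $L\in K[\Der]$ be nonzero.
 \begin{enumerate}
  \item If kernels of operators can be computed over $k$, then $W\cap\ker L$ can be computed for every finite-dimensional $k$-vector space $W\subseteq K$.
  \item If covers can be computed over $k$, then a cover of $L$ can be computed from any $k$-cover of $L$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $w_1,\dots,w_m$ be a basis of $W$.
 In $K[\Der]$, write $L\cdot w_j=\sum_ie_i\cdot M_{ij}$ with $M_{ij}\in k[\Der]$ and $k$-linearly independent $e_i\in K$.
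 For $\kappa,y_1,\dots,y_m\in k$, the equation $L^\kappa\sum_jy_jw_j=0$ is equivalent to the system $\sum_jM_{ij}^\kappa y_j=0$.
 For $\kappa=0$, its solution space has finite dimension over $\cC$, whereas $k$ has infinite dimension.
 So the $k[\Der]$-module presented by $(M_{ij})$ has no free summand and hence has finite dimension over $k$.
 By computing a cyclic vector, we find $M,P_1,\dots,P_m\in k[\Der]$ with $M\neq0$ such that, for every $\kappa$, the solutions of the system are exactly
 \[
  y_j=P_j^\kappa u \quad\text{with}\quad u\in k,\ M^\kappa u=0.
 \]
 Setting $\kappa=0$ proves the first statement.
 \par
 For the second one, we apply this construction to $L^p$ and $W$ for every pair $(p,W)$ in the $k$-cover.
 If $p+\kappa+\ell(s)$ is a Riccati solution, then $s=\sum_j(P_j^\kappa u)w_j$, where $\kappa+\ell(u)$ is a Riccati solution of $M$.
 Hence $\kappa+\ell(u)=r+\ell(y)$ for a pair $(r,V)$ in a cover of $M$ and some $y\in V$.
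 By \eqref{eq:twist}, we have $s=\frac{u}{y}\tilde{s}$ with $\tilde{s}:=\sum_j(P_j^ry)w_j$.
 Therefore $p+\kappa+\ell(s)=p+r+\ell(\tilde{s})$, and $\tilde{s}$ lies in the image of $V$ under a known $\cC$-linear map.
\end{proof}

Next, we look at the poles of Riccati solutions.
Let $v$ be the valuation of $K$ given by a prime divisor on a normal variety with function field $K$, let $\cO$ be its valuation ring, and let $\pi$ be a uniformizer.
If $\Der\cO\subseteq\cO$, we call $v$ and the divisor \emph{transversal} if $v(\Der\pi)=0$ and \emph{invariant} otherwise.
In the transversal case, $v(\Der u)\ge v(u)-1$ holds for all $u$, with equality if $v(u)\neq0$.
In the invariant case, we have $v(\Der u)\ge v(u)$.
The following lemma is the usual Newton polygon argument.

\begin{lemma}\label{lem:local}
 Let $L\in K[\Der]$ be nonzero.
 \begin{enumerate}
  \item If $e\ge0$ and $v(\Der u)\ge v(u)-e$ for all $u\in K$, then one can compute a finite set $P\subseteq K$ such that all Riccati solutions of $L$ lie in $P+\pi^{-e}\cO$.
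  \item If $\Der\cO\subseteq\cO$, then one can compute a finite set $P\subseteq K$ such that all Riccati solutions of $L$ lie in $P+\cO$.
  \item If $v$ is transversal and $L$ is monic with coefficients in $\cO$, then every Riccati solution lies in $j\ell(\pi)+\cO$ for an integer $j\ge0$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $a$ be a Riccati solution with $v(a)=-m<-e$.
 By induction, $(\Der+a)^j1\in a^j(1+\pi\cO)$.
 So the minimum of $v(c_j)-jm$ is attained at least twice, which leaves finitely many $m$.
 For each of them, the residue class of $\pi^ma$ is a root of a known nonzero polynomial.
 We thus find finitely many $p\in K$, one of which satisfies $v(a-p)>-m$.
 We repeat this with the Riccati solution $a-p$ of $L^p$, considering only pole orders below $m$.
 This proves the first statement, and also the second one if $v$ is invariant.
 \par
 Let $v$ be transversal.
 By the first statement, we can assume $a=r\ell(\pi)$ with $r\in\cO$.
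 By induction,
 \[
  (\Der+a)^j1\in r(r-1)\cdots(r-j+1)\,\ell(\pi)^j+\pi^{1-j}\cO.
 \]
 The terms of $L$ with minimal $v(c_j)-j$ therefore give a nonzero polynomial equation for the residue class of $r$.
 This proves the second statement.
 Under the assumptions of the third one, the term $\Der^n$ dominates in both computations.
 Hence $v(a)\ge-1$ and $r$ is congruent to one of $0,\dots,n-1$.
\end{proof}

We can now state the property that is used for the induction.

\begin{definition}
 A \emph{transversal model} of $K$ is a smooth finitely generated $\cC$-algebra $A$ with field of fractions $K$ such that $\Der A\subseteq A$ and all prime divisors of $\Spec A$ are transversal.
 We call $K$ \emph{effective} if we are given a transversal model of $K$ and an algorithm that computes a cover of any nonzero $L\in K[\Der]$.
\end{definition}

Inverting a nonzero element of a transversal model gives another one.
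So we can always assume that $A$ contains finitely many given elements of $K$.

\begin{lemma}\label{lem:basic}
 Let $K$ be effective.
 \begin{enumerate}
  \item Given $a,\eta\in K$, one can compute the set of all $N\in\ZZ$ for which $a+N\eta=\ell(u)$ has a solution $u\in K$, and one can find such $u$.
  \item Given a nonzero $L\in K[\Der]$ and $f_1,\dots,f_m\in K$, one can compute a basis of the space of all $(y,c)\in K\times\cC^m$ with $Ly=\sum_jc_jf_j$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $A$ be a transversal model containing $a$ and $\eta$.
 If $\ell(u)\in A$, then $u$ has neither zeros nor poles on $\Spec A$, so $u\in A^\times$.
 By Lemma~\ref{lem:units}, we can compute generators $u_i$ of $A^\times/\cC^\times$.
 It remains to solve the linear equation $a+N\eta=\sum_in_i\ell(u_i)$ in integers.
 \par
 If $Ly=0$ and $y\neq0$, then $\ell(y)=p+\ell(s)$ for a pair $(p,V)$ in a cover of $L$ and some $s\in V$.
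 So $p=\ell(u)$ for an element $u$ that we can compute, and $y\in uV$.
 Hence $\ker L$ is found by linear algebra.
 For the inhomogeneous equation, we choose a nonzero operator $M$ annihilating all $f_j$ and search in $\ker(M\cdot L)$.
\end{proof}

Transversal models can be lifted along a tower as follows.

\begin{lemma}\label{lem:model}
 Let $k\subseteq K$ be differential fields.
 Assume that $K$ is the field of fractions of a smooth finitely generated $k$-algebra $B$ with $\Der B\subseteq B$ and that all prime divisors of $\Spec B$ are transversal.
 Then a transversal model of $K$ can be computed from a transversal model $A_0$ of $k$.
\end{lemma}
\begin{proof}
 Let $A$ be generated over $A_0$ by generators of $B$.
 After inverting a nonzero element of $A_0$, the algebra $A$ is closed under $\Der$ and smooth over $A_0$.
 Suppose that $\mathfrak{p}\subseteq A$ is a prime of height one with $\Der\mathfrak{p}\subseteq\mathfrak{p}$.
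 By flatness, the differential prime ideal $\mathfrak{p}\cap A_0$ has height at most one, so it is zero.
 Then $\mathfrak{p}B$ is an invariant prime divisor of $\Spec B$, a contradiction.
\end{proof}

\section{Liouvillian extensions}
\label{sec:liouvillian}

In this section, $k$ is an effective differential field.
We start with Riccati solutions that are algebraic over $k$.

\begin{lemma}\label{lem:minpoly}
 Given a nonzero $L\in k[\Der]$ and $d\ge1$, one can compute a finite-dimensional $\cC$-vector space $V\subseteq k$ with the following property.
 If a Riccati solution of $L$ is algebraic of degree $d$ over $k$ with minimal polynomial $F$, then $yF$ has all its coefficients in $V$ for some nonzero $y\in k$.
\end{lemma}
\begin{proof}
 By linear algebra in the $d$-th tensor power of $k[\Der]/k[\Der]L$, we find a nonzero $M\in k[\Der]$ that annihilates all products $\prod_{i=1}^d\Der^{\epsilon_i}y_i$, where $\epsilon_i\in\{0,1\}$ and $Ly_i=0$ in any extension of $k$.
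 All roots $a_1,\dots,a_d$ of $F$ are Riccati solutions.
 Choose $y_i$ with $\ell(y_i)=a_i$ in some extension and let $u:=y_1\cdots y_d$.
 Then $M$ annihilates the coefficients of $uF(X)=\prod_i(y_iX-\Der y_i)$.
 In particular, $\ell(u)=\sum_ia_i\in k$ is a Riccati solution of $M$.
 So $\ell(u)=r+\ell(y)$, where $y\in k$ and $r$ is the first entry of a pair in a cover of $M$.
 By \eqref{eq:twist}, the coefficients of $yF$ lie in $\ker M^r$.
 We take for $V$ the sum of these kernels.
\end{proof}

\begin{theorem}\label{thm:liouvillian}
 Let $K$ be a finite algebraic, primitive, or exponential extension of $k$ with constants $\cC$.
 Then $K$ is effective.
\end{theorem}
\begin{proof}
 \emph{Algebraic extensions.}
 Lemma~\ref{lem:model} applies with $B=K$, and kernels over $K$ can be computed by Lemma~\ref{lem:descent} with $W=K$.
 To find a cover of $L$, we can replace $L$ by a nonzero left multiple in $k[\Der]$.
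 On a normal projective model of $K$ over $\cC$, choose a divisor $\Delta$ that bounds the poles of the spaces $V$ of Lemma~\ref{lem:minpoly} for all $d\le[K:k]$.
 If a Riccati solution $a\in K$ has minimal polynomial $X^d+\sum_jb_jX^{d-j}$, then
 \[
  (ya)^d+\sum_{j=1}^d(yb_j)y^{j-1}(ya)^{d-j}=0.
 \]
 Hence both $y$ and $ya$ lie in the finite-dimensional space $H^0(\cO(\Delta))$.
 The pairs in this space whose quotient is a Riccati solution form a computable constructible set.
 As long as it is nonempty, we pick a Riccati solution $a$ from it, record $(a,\ker L^a)$, and remove all pairs with quotient $a+\ell(s)$, $s\in\ker L^a$.
 Every round removes one similarity class, so the process ends with a cover.
 \par
 \emph{Transcendental extensions.}
 Let $K=k(t)$ with $\Der t=\eta$ or $\Der t=\eta t$, where $\eta\in k$.
 Since there are no new constants, the following holds, see \cite[Sec.~5.1]{Bronstein2005}.
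 In the primitive case, $\eta\notin\Der k$ and the only invariant place is $\infty$.
 In the exponential case, no nonzero integer multiple of $\eta$ is a logarithmic derivative in $k$ and the invariant places are $0$ and $\infty$.
 So Lemma~\ref{lem:model} applies with $B=k[t]$ or $B=k[t,t^{-1}]$.
 \par
 By Lemma~\ref{lem:local} and partial fraction decomposition, every Riccati solution of $L$ has the form $p+\kappa+\ell(s)$.
 Here $p$ belongs to a computable finite set, $\kappa\in k$, and $s\in k[t]$ is monic, with $s(0)\neq0$ in the exponential case.
 By Lemma~\ref{lem:descent}, it suffices to bound $N:=\deg s$ for each $p$.
 At an invariant place, we scale $L^p$ so that it has a nonzero reduction in $k[\Der]$.
 The element $\kappa+\ell(s)$ has no pole there, and its value is a Riccati solution of this reduction.
 So the value is similar in $k$ to an element of a computable finite set.
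 \par
 In the exponential case, the values at $0$ and $\infty$ are $\kappa+\ell(s(0))$ and $\kappa+N\eta$.
 Hence $N\eta$ is similar to one of finitely many known elements.
 Each of them allows at most one $N$, which Lemma~\ref{lem:basic} computes.
 \par
 In the primitive case, the value at $\infty$ is $\kappa$.
 So $\kappa=r+\ell(y)$ with $r$ from a finite set and $y\in k$.
 Then $ys$ is a polynomial solution of degree $N$ of $M:=L^{p+r}$.
 After scaling, $M=\sum_{j\ge0}t^{-j}M_j$ with $M_j\in k[\Der]$ and $M_0\neq0$.
 For a constant indeterminate $\nu$, the equation $M^{\nu\eta/t}\sum_{i\ge0}y_it^{-i}=0$ reads
 \begin{equation}\label{eq:primitive}
  M_0y_i=\sum_{j<i}M_{ij}(\nu)y_j \quad\text{for all }i\ge0,
 \end{equation}
 with $M_{ij}(\nu)\in k[\nu][\Der]$.
 A polynomial solution of $M$ of degree $N$ gives a solution of \eqref{eq:primitive} with $\nu=N$ and $y_0\neq0$.
 By Lemma~\ref{lem:basic}, we successively compute finite-dimensional $\cC$-vector spaces $V_i\subseteq k$ that contain $y_i$ for any solution with $\nu\in\cC$.
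 On these spaces, the first $T$ equations form a linear system over $\cC[\nu]$.
 We increase $T$ until all solutions over $\cC(\nu)$ have $y_0=0$.
 Then $y_0\neq0$ is possible only for finitely many values of $\nu$, which we can compute.
 \par
 Suppose that this search does not stop.
 Since all truncated systems have finite-dimensional solution spaces, there is a series $Y(\nu)\in k(\nu)[[t^{-1}]]$ with nonzero constant term that is annihilated by $M^{\nu\eta/t}$.
 The same operator annihilates $t^jY(\nu+j)$ for all $j\in\ZZ$.
 These series have distinct degrees and must be linearly dependent over the constants of $k(\nu)((t^{-1}))$.
 So there is a constant $t^j(u_0+u_1t^{-1}+\dots)$ with $ju_0\neq0$.
 This means $\Der u_0=0$ and $ju_0\eta+\Der u_1=0$.
 Specializing $\nu$ to a suitable integer gives $\eta\in\Der k$, a contradiction.
\end{proof}

\section{Painlev\'e extensions}
\label{sec:painleve}

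In this section, $K=k(S)$ is a Painlev\'e extension of an effective field $k$.
We write $R:=\sum_iD_i$ for the reduced divisor at infinity and $\cI$ for its ideal sheaf.
We fix a rational $2$-form $\omega$ on $S$ with divisor $-D$.
Differential forms are taken relative to $k$.

\subsection{Divisors and the period map}

We have $H^1(S,\cO_S)=H^2(S,\cO_S)=0$.
The lattice $\Pic S\cong\ZZ^{10}$ has signature $(1,9)$ and does not change under extension of $k$.
So the intersection form is negative semidefinite on
\[
 \Lambda:=\{Z\in\Pic S\mid Z\cdot D_i=0\text{ for all }i\},
\]
and its isotropic vectors there are the multiples of $D$.
A divisor supported on $R$ has its class in $\Lambda$ only if it is an integer multiple of $D$.

Since $R$ is a tree of projective lines, $\cO_S(Z)$ is trivial on $R$ for $Z\in\Lambda$.
Hence, near $R$, such a divisor has local equations $f_\alpha$ with $f_\alpha/f_\beta\equiv1$ modulo $\cI$.
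We call these equations \emph{normalized}.
The functions $\log(f_\alpha/f_\beta)$ form a cocycle with values in the nilradical $\cJ$ of $\cO_D$, and we denote its class by $\chi(Z)$.
As $H^0(R,\cO_R)=k$, this gives a well-defined homomorphism
\[
 \chi\colon\Lambda\to H^1(D,\cJ),
\]
and $\chi(Z)=0$ holds if and only if $\cO_S(Z)$ is trivial on $D$.
This is a version of the period map used in \cite{Sakai2001}.

Condition~3 of Definition~\ref{def:painleve} and $H^1(S,\cO_S)=0$ imply $H^0(D,\cO_D(D))=0$.
Hence $\chi(D)\neq0$, and $\cO_D(jD)$ is nontrivial for all $j\neq0$.
By a lemma of Mumford \cite[Sec.~2]{Mumford1969}, a line bundle on $D$ that has degree zero on every $D_i$ and has a nonzero section is trivial.
Therefore,
\begin{equation}\label{eq:nosections}
 H^0(D,\cO_D(jD))=0 \quad\text{for all }j\ge1.
\end{equation}
Irreducible curves disjoint from $D$ are called \emph{nodal curves}.
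They correspond to the Riccati-type solutions that exist for special parameters \cite{ST2004}.
The following facts are well known in this theory.

\begin{lemma}\label{lem:lattice}
 The lattice $\ker\chi$ is negative definite.
 There are finitely many nodal curves, and they can be computed.
 Every element of $K$ with poles only along $D$ and nodal curves lies in $k$.
\end{lemma}
\begin{proof}
 The lattice $\ker\chi$ contains no nonzero multiple of $D$, so it is negative definite.
 It contains the class of every nodal curve $\Gamma$ over the algebraic closure of $k$.
 Hence $\Gamma^2<0$, and adjunction gives $\Gamma^2=-2$.
 There are finitely many such classes.
 Since $\Gamma$ is the only effective divisor in its class, it is defined over $k$ and can be computed.
 \par
 Let $P=P'+P''$ be the polar divisor of a function as in the last statement, where $P'$ is supported on $R$ and $P''$ consists of nodal curves.
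 A polar divisor has nonnegative intersection with every curve.
 So $P''^2=P\cdot P''\ge0$, which gives $P''=0$.
 Also, $P'\cdot D_i\ge0$ for all $i$ and $P'\cdot D=0$, so $P'$ is a multiple of $D$.
 By \eqref{eq:nosections}, we have $H^0(S,\cO_S(jD))=k$ for all $j\ge0$.
\end{proof}

\subsection{The derivation at infinity}

We call a derivation \emph{logarithmic} on an open subset of $S$ if it preserves $\cO_S$ and the ideal of every $D_i$ there.
Painlev\'e vector fields are known to have simple poles along $R$, see \cite{STT2002}.
We need their leading term, which we derive from Definition~\ref{def:painleve}.
Let $z_\alpha$ be normalized equations of $D$ on sufficiently small open sets covering $R$.

\begin{lemma}\label{lem:structure}
 There are a nonzero $c\in k$ and logarithmic derivations $\delta_\alpha$ such that, for all $f\in K$,
 \begin{equation}\label{eq:structure}
  \Der f=\delta_\alpha f+c\,\frac{dz_\alpha\wedge df}{z_\alpha^2\,\omega}.
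 \end{equation}
\end{lemma}
\begin{proof}
 Using local coordinates adapted to $R$, choose logarithmic extensions $\delta_\alpha$ of the derivation of $k$.
 Let $\theta_\alpha$ be the contraction of $\omega$ with the $k$-linear vector field $\Der-\delta_\alpha$.
 Contraction with $\omega$ identifies $k$-linear logarithmic vector fields with $\Omega^1(\log R)(D-R)$, so the differences $\theta_\alpha-\theta_\beta$ lie in this sheaf.
 The Lie derivative of $\omega$ along $\Der$ is $\omega$ times a function that is regular on $S\setminus D$, and this function lies in $k$ by Lemma~\ref{lem:lattice}.
 The Lie derivative along $\delta_\alpha$ is a regular multiple of $\omega$.
 By Cartan's formula, $d\theta_\alpha$ lies in $\cO_S\,\omega=\Omega^2(\log R)(D-R)$.
 Altogether, the $\theta_\alpha$ define a global closed $1$-form $\theta$ in the quotient complex
 \[
  \Omega^\bullet(*R)\,/\,\Omega^\bullet(\log R)(D-R),
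 \]
 where $*R$ indicates poles of arbitrary order along $R$.
 \par
 This complex of sheaves is exact, cf.\ \cite[Sec.~2]{EV1992}.
 Indeed, filter it by raising the pole order along one component at a time.
 Consider a graded piece with pole order $j\ge1$ along a component with local equation $\pi_i$.
 On it, contraction with $\pi_i\,\partial/\partial\pi_i$ is a homotopy between zero and multiplication by $-j$.
 \par
 Hence $\theta=dh$ locally for a unique section $h$ of $\cO_S(*R)/\cO_S(D-R)$, and these sections glue.
 By \eqref{eq:nosections}, the sheaf $\cO_S(*R)/\cO_S(D)$ has no nonzero global sections.
 So $h$ is a section of $\cO_S(D)|_R$, which is trivialized by the $1/z_\alpha$.
 Thus $h=c/z_\alpha$ with $c\in k$.
 The vector field corresponding to $d(c/z_\alpha)$ is the second term of \eqref{eq:structure}, and the remaining logarithmic vector field can be absorbed in $\delta_\alpha$.
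 Finally, $c\neq0$, since $\Der$ is not regular on all of $S$.
\end{proof}

Let $\pi$ be a local equation of $R$.
By \eqref{eq:structure}, the derivation $\vartheta:=\pi\Der$ is logarithmic.
In particular, Lemma~\ref{lem:local} applies to every $D_i$ with $e=1$.
The next lemma says that no invariant curve enters $D$, not even a formal one.
We extend the derivation in the obvious way when we enlarge the ground field.

\begin{lemma}\label{lem:branches}
 Let $\cU\supseteq k$ be any algebraically closed differential field and let $\hat\cO$ be the completed local ring of $S_\cU$ at a closed point of $R$.
 If $q\in\hat\cO$ is irreducible and does not divide $\pi$, then $q$ does not divide $\vartheta q$.
\end{lemma}
\begin{proof}
 Otherwise, $\vartheta$ induces a continuous derivation on the field of fractions $\cU((\tau))$ of $\hat\cO/(q)$.
 It has the form $\pi\Der_\cU+\varphi\,\tau\frac{d}{d\tau}$, where $\Der_\cU$ acts on coefficients and $\varphi\in\cU((\tau))$.
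 The image of $\pi$ is nonzero and has positive order.
 So, for $f\in\cU((\tau))$ of order $j>0$, we have
 \begin{equation}\label{eq:branch}
  \vartheta f/f\in\varphi\cdot\bigl(j+\tau\cU[[\tau]]\bigr)+\tau\cU[[\tau]].
 \end{equation}
 \par
 At a smooth point of $R$, let $\pi,w$ be local coordinates.
 By \eqref{eq:structure}, $\vartheta w$ is a unit.
 So the image of $w$ is nonzero, and $\vartheta w/w$ has a pole.
 By \eqref{eq:branch}, $\varphi$ has a pole, and then so does $\vartheta\pi/\pi$.
 This is impossible, because $\vartheta$ is logarithmic.
 \par
 At the intersection of two components, say $D_1$ and $D_2$, let $\pi_1,\pi_2$ be their local equations, and let $j_1,j_2>0$ be the orders of their images.
 By \eqref{eq:structure}, the values of $\vartheta\pi_1/\pi_1$ and $\vartheta\pi_2/\pi_2$ at the point are $-\lambda m_2$ and $\lambda m_1$ for some $\lambda\neq0$.
 By \eqref{eq:branch}, $\varphi$ is a unit with $j_1\varphi(0)=-\lambda m_2$ and $j_2\varphi(0)=\lambda m_1$.
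 This gives $j_1m_1+j_2m_2=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:transversal}
 All prime divisors of $S$ other than the $D_i$ and the nodal curves are transversal.
 A transversal model of $K$ can be computed, and the conditions of Definition~\ref{def:painleve} already imply that $K$ has no new constants.
\end{corollary}
\begin{proof}
 Any other prime divisor meets $R$.
 If it were invariant, then its branches at an intersection point would contradict Lemma~\ref{lem:branches}.
 So Lemma~\ref{lem:model} applies to an affine open subset of $S$ that avoids $R$ and the nodal curves.
 A constant has no pole along a transversal divisor, so it lies in $k$ by Lemma~\ref{lem:lattice}.
\end{proof}

Now let $Z$ be any divisor on $S$, with local equations $f_\alpha$.
The functions $\ell(f_\alpha/f_\beta)$ form a cocycle with values in $\cO_S(R)$, whose class we denote by $\rho(Z)$.
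It is given by the following residue formula.

\begin{lemma}\label{lem:residue}
 There is an isomorphism $H^1(S,\cO_S(R))\cong k$ that maps $\rho(Z)$ to $Z\cdot D$ for every divisor $Z$.
\end{lemma}
\begin{proof}
 Since $H^1(S,\cO_S)=H^2(S,\cO_S)=0$, we can replace $\cO_S(R)$ by $\cO_S(R)/\cO_S$.
 The $z_\alpha$ are normalized, so multiplication by $z_\alpha\omega$ identifies this quotient with the dualizing sheaf $\Omega^2(R)/\Omega^2$ of $R$.
 As $R$ is reduced and geometrically connected, the trace identifies its first cohomology group with $k$.
 By \eqref{eq:structure}, for a local unit $f$, the image of $\ell(f)$ in the dualizing sheaf is $c\,\frac{dz_\alpha}{z_\alpha}\wedge\frac{df}{f}$.
 This is the sum of the images of the regular $1$-forms $c\,m_i\frac{df}{f}$ on the components $D_i$.
 On $D_i$, the cocycle $d\log(f_\alpha/f_\beta)$ has trace $Z\cdot D_i$, up to a sign that depends only on conventions.
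 So $\rho(Z)$ has trace $\pm c\,Z\cdot D$.
\end{proof}

\subsection{Zero divisors of hyperexponential solutions}

We fix a monic operator $L\in K[\Der]$ of order $n$.
Let $\cS$ be the finite set consisting of the $D_i$, the nodal curves, and the prime divisors along which a coefficient of $L$ has a pole.
For a prime divisor $\Gamma$, let $\cO_S(R)_\Gamma\subseteq K$ be the stalk at its generic point.
For $\Gamma\in\cS$, Lemma~\ref{lem:local} computes a finite set $P_\Gamma$ such that all Riccati solutions lie in $P_\Gamma+\cO_S(R)_\Gamma$.
A \emph{polar datum} is a family $p=(p_\Gamma)$ with $p_\Gamma\in P_\Gamma$ for $\Gamma\in\cS$ and $p_\Gamma=0$ otherwise.
There are finitely many of them.

\begin{definition}
 Let $p$ be a polar datum or zero and let $Z$ be a divisor on $S$.
 An element $a\in K$ has \emph{type} $(p,Z)$ if
 \[
  a-\ell(f)-p_\Gamma\in\cO_S(R)_\Gamma
 \]
 for every prime divisor $\Gamma$, where $f$ is a local equation of $Z$ at $\Gamma$.
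\end{definition}

This condition does not depend on the choice of $f$, and it is additive in $a$, $p$, and $Z$.
The element $\ell(s)$ has type $(0,\dv s)$.
By Lemma~\ref{lem:lattice}, the elements of type $(0,0)$ are those of $k$.
An element of type $(0,Z)$ exists if and only if $\rho(Z)=0$, which means $Z\cdot D=0$.
Since its poles are bounded, we can then compute one by linear algebra over $k$.

By the third part of Lemma~\ref{lem:local}, every Riccati solution $a$ has a type $(p,Z)$, where $p$ is a polar datum and $Z$ is an effective divisor without components in $\cS$.
We call $Z$ the \emph{zero divisor} of $a$, since it records the zeros of $\exp(\Int a)$.
We first determine its class modulo $\Lambda$.

\begin{lemma}\label{lem:degree}
 One can compute finitely many triples $(p,Z_0,a_0)$, where $a_0$ has type $(p,Z_0)$, with the following property.
 For every Riccati solution with polar datum $p$ and zero divisor $Z$, one of the triples has this $p$ and satisfies $Z-Z_0\in\Lambda$.
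\end{lemma}
\begin{proof}
 The exceptional curve $E$ of the last blow-up satisfies $E\cdot D=1$.
 Let $a$ have type $(p,Z)$ and let $b:=Z\cdot D$.
 Subtracting an element of type $(0,Z-bE)$ gives an element $\tilde{a}$ of type $(p,bE)$.
 So, with local equations $f$ of $E$, we have
 \[
  \tilde{a}-b\,\ell(f)-p_\Gamma\in\cO_S(R)_\Gamma \quad\text{for all }\Gamma.
 \]
 We regard this as a system for unknowns $\tilde{a}\in K$ and $b\in k$.
 It bounds the poles of $\tilde{a}$, so it is a finite inhomogeneous linear system over $k$.
 For two solutions, we obtain $(b-b')\rho(E)=0$, and hence $b=b'$ by Lemma~\ref{lem:residue}.
 So we can compute $b$ and some $\tilde{a}$ from $p$.
 We discard $p$ unless there is a solution in which $b$ is a nonnegative integer.
 \par
 The numbers $Z\cdot D_i$ are nonnegative and satisfy $\sum_im_i\,Z\cdot D_i=b$.
 So $Z$ lies in one of finitely many computable cosets of $\Lambda$.
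 For each of them, we choose a divisor $Z_0$ in it, and we obtain $a_0$ by adding to $\tilde{a}$ an element of type $(0,Z_0-bE)$.
\end{proof}

We say that such a Riccati solution \emph{belongs} to the triple.
The following lemma takes the place of an indicial equation along $D$.

\begin{lemma}\label{lem:indicial}
 For each triple $(p,Z_0,a_0)$, one can compute a finite subset of $H^1(D,\cJ)$ that contains $\chi(Z-Z_0)$ for the zero divisors $Z$ of all Riccati solutions belonging to it.
\end{lemma}
\begin{proof}
 Let $Z_1,\dots,Z_d$ be divisors whose classes form a basis of $\Lambda$, and let $a_j$ have type $(0,Z_j)$.
 Cover $R$ by finitely many affine open sets $U_\alpha\subseteq S$, each of which meets all $D_i$.
 We choose them so that $Z_j$ has an equation $f_{j\alpha}$ on $U_\alpha$ for $0\le j\le d$, and these equations are normalized for $j\ge1$.
 Let $\cU\supseteq k$ be an $\aleph_1$-saturated differentially closed field.
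 For a vector $\nu=(\nu_1,\dots,\nu_d)$ of constants of $\cU$, we define
 \begin{align*}
  u_{\alpha\beta}(\nu)&:=\frac{f_{0\alpha}}{f_{0\beta}}\exp\Bigl(\sum_{j=1}^d\nu_j\log\frac{f_{j\alpha}}{f_{j\beta}}\Bigr),\\
  g_\alpha(\nu)&:=a_0-\ell(f_{0\alpha})+\sum_{j=1}^d\nu_j\bigl(a_j-\ell(f_{j\alpha})\bigr),
 \end{align*}
 and $\chi(\nu):=\sum_j\nu_j\chi(Z_j)$.
 The $u_{\alpha\beta}(\nu)$ are the transition functions of a line bundle on the formal completion $\hat{S}$ of $S_\cU$ along $R$.
 Modulo each power of $\cI$, they are polynomials in $\nu$.
 Moreover,
 \begin{equation}\label{eq:gluing}
  \ell(u_{\alpha\beta}(\nu))=g_\beta(\nu)-g_\alpha(\nu).
 \end{equation}
 \par
 \emph{Approximate solutions.}
 Let $v$ be the valuation along $D_1$.
 Compute an integer $h$ such that $L^{g_1(\nu)+\kappa}$ lowers $v$ by at most $h$, for all $\nu$ and all $\kappa\in\cU$.
 For $T\ge1$, let $X_T\subseteq S_\cU$ be the projective curve defined by $\cI^T$.
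 A \emph{solution of precision $T$} consists of a constant vector $\nu$, an element $\kappa\in\cU$, and regular functions $s_\alpha$ on $X_T\cap U_\alpha$ such that
 \begin{equation}\label{eq:approximate}
  s_\alpha=u_{\alpha\beta}(\nu)s_\beta,\qquad s_1|_{D_1}\neq0,\qquad v\bigl(L^{g_1(\nu)+\kappa}s_1\bigr)\ge T-h.
 \end{equation}
 The last condition refers to a lift of $s_1$ and does not depend on its choice.
 Solutions of precision $T+1$ restrict to solutions of precision $T$.
 Let $\Sigma_T$ be the set of all $\nu$ that occur in solutions of precision $T$.
 \par
 Let $a$ be a Riccati solution belonging to the triple.
 Write its zero divisor as $Z=Z_0+\sum_j\nu_jZ_j+\dv s$ with $\nu\in\ZZ^d$ and $s\in K$.
 Comparing types gives
 \begin{equation}\label{eq:shape}
  a=a_0+\sum_{j=1}^d\nu_ja_j+\kappa+\ell(s) \quad\text{with }\kappa\in k.
 \end{equation}
 The equations $s_\alpha:=sf_{0\alpha}\prod_jf_{j\alpha}^{\nu_j}$ of $Z$ satisfy $a=g_1(\nu)+\kappa+\ell(s_1)$, and hence they satisfy \eqref{eq:approximate} for all $T$.
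 So $\chi(Z-Z_0)\in\chi(\Sigma_T)$ for all $T$.
 It remains to show that $\chi(\Sigma_T)$ can be computed and is finite for some $T$.
 \par
 \emph{Computation.}
 The curve $X_T$ has no embedded points, and every $U_\alpha$ contains all its generic points.
 So all $s_\alpha$ are determined by $s_1$, viewed as a rational function on $X_T$.
 The coefficients of the polynomials $u_{1\beta}(\nu)$ are finitely many rational functions on $X_T$, defined over $k$.
 Choose an effective divisor $\Delta$ on $S$, without components in $R$, that bounds their poles.
 Then $s_1=u_{1\beta}(\nu)s_\beta$ shows that $s_1$ lies in the finite-dimensional space $H^0(X_T,\cO(\Delta))$.
 We write $s_1$ with unknown coefficients in $\cU$ in a basis defined over $k$.
 The regularity of the functions $u_{\beta1}(\nu)s_1$ and the conditions \eqref{eq:approximate} become finitely many differential polynomial equations and inequations over $k$.
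 \par
 By Seidenberg's elimination theorem \cite{Seidenberg1956}, we can eliminate $\kappa$ and the unknown coefficients.
 Since $\nu$ is constant, and since $k$ and the constants of $\cU$ are linearly disjoint over $\cC$, this describes $\Sigma_T$ as a constructible set defined over $\cC$.
 With respect to a basis of the $\cC$-span of the $\chi(Z_j)$, the same holds for $\chi(\Sigma_T)$.
 So we can decide whether this set is finite and, if so, list its elements.
 \par
 \emph{Termination.}
 Suppose that all $\chi(\Sigma_T)$ are infinite.
 By saturation, there are $\nu^{(i)}$, $\kappa^{(i)}$, and formal functions $s^{(i)}_\alpha$ on $\hat{S}\cap U_\alpha$, for $0\le i\le n$, that satisfy \eqref{eq:approximate} for all $T$ and
 \begin{equation}\label{eq:distinct}
  \chi(\nu^{(i)}-\nu^{(j)})\notin\ZZ\,\chi(D) \quad\text{for }i\neq j.
 \end{equation}
 Indeed, these are countably many conditions on countably many unknowns, and any finitely many of them can be satisfied.
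 \par
 The formal scheme $\hat{S}$ is regular and connected.
 So its meromorphic functions form a field $\cM$, which embeds into the field of fractions of each of its completed local rings \cite{HM1968}.
 The derivation of $K$ extends to $\cM$.
 By \eqref{eq:gluing}, the functions
 \[
  a^{(i)}:=g_\alpha(\nu^{(i)})+\kappa^{(i)}+\ell(s^{(i)}_\alpha)
 \]
 do not depend on $\alpha$, so they lie in $\cM$.
 They are Riccati solutions of $L$, because $L^{a^{(i)}}1$ vanishes to infinite order along $D_1$.
 As there are $n+1$ of them, two are similar in $\cM$, say $a^{(0)}-a^{(1)}=\ell(u)$.
 \par
 Let $\mu:=\nu^{(0)}-\nu^{(1)}$ and $w_\alpha:=s^{(0)}_\alpha/(u\,s^{(1)}_\alpha)$.
 Then
 \[
  \ell(w_\alpha)=\kappa^{(1)}-\kappa^{(0)}-\sum_{j=1}^d\mu_j\bigl(a_j-\ell(f_{j\alpha})\bigr)
 \]
 is a section of $\cO(R)$, so $\vartheta w_\alpha/w_\alpha$ is regular.
 By Lemma~\ref{lem:branches}, the only irreducible factors of $w_\alpha$ in a completed local ring are equations of the $D_i$.
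 Hence the $w_\alpha$ are local equations on $\hat{S}$ of a divisor supported on $R$.
 Their quotients
 \[
  w_\alpha/w_\beta=\exp\Bigl(\sum_{j=1}^d\mu_j\log\frac{f_{j\alpha}}{f_{j\beta}}\Bigr)
 \]
 equal $1$ on $R$.
 So this divisor has degree zero on every $D_i$, and therefore it is $mD$ for some $m\in\ZZ$.
 After refining the cover, the units $w_\alpha/z_\alpha^m$ glue to a constant on $R$, which we can scale to $1$.
 Their logarithms show that $\chi(\mu)=m\chi(D)$, contradicting \eqref{eq:distinct}.
\end{proof}

\begin{theorem}\label{thm:painleve}
 Every Painlev\'e extension of an effective differential field is effective.
\end{theorem}
\begin{proof}
 Corollary~\ref{cor:transversal} provides a transversal model.
 To compute a cover of $L$, fix a triple from Lemma~\ref{lem:degree} and let $b:=Z_0\cdot D$.
 Let $Z=\sum_jn_j\Gamma_j$ be the zero divisor of a Riccati solution belonging to this triple, decomposed over the algebraic closure of $k$.
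 No $\Gamma_j$ is nodal or a component of $D$, so $\Gamma_j\cdot D\ge1$.
 Hence $\sum_jn_j\le b$, and adjunction gives $\Gamma_j^2\ge\Gamma_j\cdot D-2\ge-1$.
 Consequently,
 \[
  Z^2\ge-\sum_jn_j^2\ge-b^2.
 \]
 By Lemma~\ref{lem:indicial}, the class of $Z$ lies in one of finitely many computable cosets of $\ker\chi$.
 This lattice is negative definite.
 So each coset contains only finitely many classes with $Z^2\ge-b^2$, and we can list them.
 For each listed class $Z_\nu=Z_0+\sum_j\nu_jZ_j$, we form the pair
 \[
  \Bigl(a_0+\sum_j\nu_ja_j,\ H^0(S,\cO_S(Z_\nu))\Bigr).
 \]
 By \eqref{eq:shape}, these pairs, taken for all triples, form a $k$-cover of $L$.
 Lemma~\ref{lem:descent} turns it into a cover.
\end{proof}

\section{Integration in finite terms}
\label{sec:integration}

\subsection{The decision procedure}

Combining the previous sections, we obtain our main result.

\begin{theorem}\label{thm:main}
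 There are algorithms that, given a Painlev\'e--Liouville field $K$, elements $f_1,\dots,f_m\in K$, and a nonzero $L\in K[\Der]$,
 \begin{enumerate}
  \item compute the space of all $c\in\cC^m$ for which $\sum_jc_jf_j$ has an elementary integral over $K$, together with these integrals,
  \item compute the space of all $(y,c)\in K\times\cC^m$ with $Ly=\sum_jc_jf_j$,
  \item compute all solutions of $Ly=0$ with $\ell(y)\in K$, and
  \item decide whether $Ly=0$ has a nonzero solution that is Liouvillian over $K$, and find one if it does.
 \end{enumerate}
\end{theorem}
\begin{proof}
 The field $\cC(x)$ has the transversal model $\cC[x]$, and covers over it are computed by the classical algorithm for exponential solutions \cite[Sec.~4.1]{PutSinger2003}.
 By Theorems~\ref{thm:liouvillian} and~\ref{thm:painleve}, $K$ is effective, and all constructions are uniform in the tower.
 So the second problem is solved by Lemma~\ref{lem:basic}.
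 For the third one, the Riccati solutions of $L$ are exactly the elements $p+\ell(s)$, where $p$ comes from a cover and $s\in\ker L^p$ is nonzero.
 \par
 For the first problem, let $A$ be a transversal model containing all $f_j$.
 By Liouville's theorem \cite{Rosenlicht1972,Bronstein2005}, an element $f\in A$ has an elementary integral over $K$ if and only if it has the form \eqref{eq:Liouville}.
 We can assume that the constants $c_i$ in \eqref{eq:Liouville} are linearly independent over $\QQ$.
 Let $v$ be the valuation of a prime divisor of $\Spec A$.
 If $v(g)<0$, then $\Der g$ would be the only term with a multiple pole, so $v(g)\ge0$.
 Comparing simple poles gives $\sum_ic_iv(u_i)=0$, so all $v(u_i)$ vanish.
 Hence the $u_i$ are units of $A$.
 We compute generators $w_1,\dots,w_r$ of $A^\times/\cC^\times$ by Lemma~\ref{lem:units} and solve the second problem for the operator $\Der$ and the elements $f_1,\dots,f_m,\ell(w_1),\dots,\ell(w_r)$.
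 \par
 For the fourth problem, we use Singer's theorem \cite{Singer1981}.
 It states that $L$ has a nonzero Liouvillian solution if and only if it has a Riccati solution that is algebraic over $K$ of degree at most $I(n)$, where $n$ is the order of $L$ and $I$ is a computable function.
 By Lemma~\ref{lem:minpoly}, it suffices to search among squarefree polynomials of positive degree at most $I(n)$ with coefficients in a known finite-dimensional $\cC$-vector space.
 The derivatives of a root of such a polynomial are rational expressions in the root, the coefficients, and their derivatives.
 So the condition that all roots are Riccati solutions defines a computable constructible set over $\cC$, in which we look for a point.
\end{proof}

\begin{remark}\label{rem:towers}
 The absence of new constants in a proposed tower can be checked step by step.
 It is automatic for algebraic steps and, by Corollary~\ref{cor:transversal}, for Painlev\'e steps.
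 A primitive step requires $\eta\notin\Der k$, and an exponential step requires that no nonzero integer multiple of $\eta$ is a logarithmic derivative in $k$.
 Both conditions are decided by Lemma~\ref{lem:basic}.
 If one of them fails, the required element can be taken in $k$ or in a radical extension of $k$.
 \qed
\end{remark}

One could also allow new Painlev\'e transcendents to appear in the integral.
The following extension of Liouville's theorem shows that this gives no further integrable functions.
So Theorem~\ref{thm:main} decides this wider notion of integrability as well.

\begin{theorem}
 Let $f\in k$ have an antiderivative in a tower over $k$ with constants $\cC$ whose steps are elementary extensions and Painlev\'e extensions.
 Then $f$ has an elementary integral over $k$.
\end{theorem}
\begin{proof}
 It suffices to show that a representation \eqref{eq:Liouville} descends along each step.
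 For elementary steps, this is the classical proof of Liouville's theorem \cite{Rosenlicht1972}.
 For a Painlev\'e step, take the $c_i$ linearly independent over $\QQ$.
 Since $f$ lies in the ground field, the argument in the previous proof shows that $g$ and the $u_i$ have no poles along transversal divisors of $S$.
 By Corollary~\ref{cor:transversal} and Lemma~\ref{lem:lattice}, they lie in the ground field.
\end{proof}

\begin{example}
 For the equation of Example~\ref{ex:PI}, we have $\Int y=-H$ and $\Int y^2=\frac16y'-\frac1{12}x^2$.
 In contrast, $H$ has no elementary integral over $\cC(x,y,y')$.
 Here $S\setminus D$ is the union of the $(y,y')$-plane and a curve $E$ with $E\cdot D=1$, which parametrizes the movable poles, and there are no nodal curves.
 At a movable pole, $H$ has a simple pole with residue $1$.
 So, in a representation \eqref{eq:Liouville} of $H$, the divisor $\sum_ic_i\dv u_i$ would equal $E$ plus a linear combination of the $D_i$.
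 Intersecting with $D$ would give $0=1$.
 \qed
\end{example}

\subsection{Computable integro-differential fields}

Following \cite{RR2024,RR2025}, an \emph{evaluation} on $K$ is a $\cC$-linear projection onto $\cC$, and an \emph{integration} is a $\cC$-linear right inverse of $\Der$.
A \emph{quasi-integration} is a $\cC$-linear map $\mathrm{Q}$ with $\Der\mathrm{Q}\Der=\Der$ and $\mathrm{Q}\Der\mathrm{Q}=\mathrm{Q}$.
The normal forms of nested integrals in \cite{RR2025} are built from a quasi-integration on the ring of integrands.
Over a field of constants, such a map always exists, and we can now compute one.

\begin{corollary}
 Every Painlev\'e--Liouville field $K$ has a computable quasi-integration.
 Moreover, $K$ is a decidable subfield of a computable integro-differential field $(K_\infty,\Der,\Int)$ with constants $\cC$, in which equality of integro-differential operators is decidable.
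\end{corollary}
\begin{proof}
 Enumerate $K$, starting with $1$.
 Keeping each element that is not in the $\cC$-span of the previous ones yields a basis with computable coordinates.
 The coordinate of $1$ is an evaluation $e$.
 By Theorem~\ref{thm:main}, we can also decide whether an element lies in $\Der K$ plus the span of the previous ones.
 Keeping those that do not yields a basis of a complement of $\Der K$.
 For any $f\in K$, we can then compute $f=\Der g+h$ with $h$ in this complement.
 The map $\mathrm{Q}f:=g-eg$ is a quasi-integration.
 \par
 Next, we adjoin antiderivatives one at a time.
 We run through all elements constructed so far, and we make a primitive extension whenever Theorem~\ref{thm:main} shows that an element has no antiderivative yet.
 The union $K_\infty$ is a rational function field over $K$ in countably many variables.
 It has constants $\cC$ and a surjective derivation.
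 As above, it has a basis with computable coordinates and a computable evaluation $e$.
 By \cite[Thm.~2.4]{RR2024}, setting $\Int\Der g:=g-eg$ defines an integration.
 The unique normal forms of operators from the appendix of \cite{RR2024} have their coefficients in tensor powers of $K_\infty$ over $\cC$, where our basis decides equality.
\end{proof}

\appendix

\section{Computing units}

The following lemma reduces to relations among points of a Jacobian.
For curves, this approach goes back to the integration of algebraic functions \cite{Risch1970}, see also \cite{CVZ2021}.

\begin{lemma}\label{lem:units}
 Given a smooth finitely generated $\cC$-algebra $A$ that is an integral domain, one can compute generators of $A^\times/\cC^\times$.
\end{lemma}
\begin{proof}
 By effective resolution of singularities, we find a smooth projective variety $X$ that contains $\Spec A$ as an open subset.
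 We can assume $d:=\dim X\ge1$.
 Let $B_1,\dots,B_r$ be the prime divisors in the complement.
 Then $A^\times/\cC^\times$ is the lattice $\Pi$ of principal divisors in $\bigoplus_i\ZZ B_i$.
 By computing global sections, we can decide whether a given divisor is principal and find a corresponding function.
 So it suffices to compute the rank of $\Pi$.
 Indeed, we can then enumerate elements of $\Pi$ until they span a sublattice of this rank, and test its finitely many cosets in its saturation.
 \par
 Let $\Pi'\supseteq\Pi$ be the sublattice of numerically trivial divisors.
 For $d=1$, it consists of the divisors of degree zero.
 For $d\ge2$ and a very ample $H$, the Hodge index theorem shows that $\Pi'$ is given by the linear equations $B\cdot H^{d-1}=0$ and $B\cdot B_i\cdot H^{d-2}=0$ for all $i$.
 Let $\Gamma\subseteq X$ be a smooth curve cut out by $d-1$ hyperplanes.
 By the Lefschetz theorem, restriction from numerically trivial classes on $X$ to the Jacobian of $\Gamma$ has finite kernel.
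 So it remains to compute the rank of the image $G$ of $\Pi'$ in this Jacobian.
 \par
 Enumerating relations among the generators of $G$ gives upper bounds for the rank, which are eventually sharp.
 For lower bounds, we spread out $\Gamma$ and the generators over a finitely generated $\QQ$-algebra and specialize at closed points.
 By N\'eron's specialization theorem \cite[Ch.~9]{Lang1983}, some specialization is injective on $G$.
 Points of a Jacobian over a number field are independent if and only if the determinant of their N\'eron--Tate pairings is positive.
 These pairings can be approximated to any accuracy, see e.g.\ \cite{BHM2020}, so independence can be certified.
 Running through all specializations, subsets of generators, and accuracies gives lower bounds that are eventually sharp.
 We stop when the two bounds meet.
\end{proof}

\end{document}
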